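\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\X}{\mathbf{X}}\newcommand{\Y}{\mathbf{Y}}\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}\newcommand{\M}{\mathbf{M}}\newcommand{\T}{\mathbf{T}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\EE}{\mathbb{E}}\newcommand{\PP}{\mathbb{P}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}_{\boldsymbol{p},\boldsymbol{r}}(\lambda)}
\newcommand{\nF}[1]{\|#1\|_{\rm F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Tensor SVD at All Ranks:\\ Sharp Limits for Orthogonal Iteration and Maximum Likelihood}
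\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating the singular subspaces of an order-$d$ tensor from an observation with Gaussian noise. The Tucker ranks may be proportional to the dimension, and the condition number is arbitrary. Let the dimensions be of order $p$, let $\lambda$ be the signal-to-noise ratio, and let $r_{-k}$ be the product of the ranks other than the $k$th. The rate for mode $k$ is $\sqrt p/\lambda+\sqrt{pr_{-k}}/\lambda^2$ in every normalized Schatten norm. The maximum likelihood estimator attains it in spectral norm as soon as all the subspaces can be estimated. When $\lambda\ge Cp^{d/4}$, higher-order orthogonal iteration attains it after one sweep and converges linearly to the global maximizer of the likelihood. The proofs show that these estimators behave as if they were independent of the noise.
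\end{abstract}

\section{Introduction}
Tensor singular value decomposition (tensor SVD) is the problem of recovering low-rank structure from an observation
\begin{equation}\label{model}
\Y=\X+\Z\in\RR^{p_1\times\cdots\times p_d},\qquad d\ge3.
\end{equation}
The entries of $\Z$ are independent $N(0,\sigma^2)$ variables, and $\X$ has Tucker rank $(r_1,\dots,r_d)$. The targets are $\X$ and the singular subspaces $U_1,\dots,U_d$ of its matricizations. The signal strength $\lambda$ is a lower bound on the nonzero singular values of these matricizations. We write
\[
p=\max_kp_k,\qquad r=\max_kr_k,\qquad r_{-k}=\prod_{l\ne k}r_l,\qquad n=\max_kr_{-k}.
\]

Following work on rank one \cite{RM}, Zhang and Xia \cite{ZX} identified three phases for $d=3$, comparable dimensions and $r\le C\sqrt p$. For $\lambda/\sigma\ge Cp^{3/4}$, higher-order orthogonal iteration (HOOI) attains the optimal subspace error $\sigma\sqrt p/\lambda$. For $\lambda/\sigma\le c\sqrt p$, consistent estimation is impossible. In between, the maximum likelihood estimator (MLE) is optimal in the Schatten $q$-norms with $q\le2$, and polynomial-time methods fail under a planted clique hypothesis for hypergraphs.

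Two questions remain. One is what happens at larger ranks. The other is whether the MLE, or any estimator, recovers \emph{every} direction of $U_k$ at the statistical threshold: the bound of \cite{ZX} controls the spectral norm only after losing a factor $\sqrt r$. The obstacle is the same in both cases. The estimated subspaces depend on $\Z$, and the usual remedy is to bound the projected noise uniformly over all subspaces. For $d=3$ this gives a spectral norm of order $\sigma\sqrt{pr}$, whereas fixed subspaces give $\sigma(\sqrt p+r)$.

This paper answers both questions, for every fixed order $d$. The rate is
\begin{equation}\label{rate}
\rho_k=\frac{\sqrt p}{\lambda/\sigma}+\frac{\sqrt{pr_{-k}}}{\lambda^2/\sigma^2},\qquad \rho=\max_k\rho_k .
\end{equation}
For comparable dimensions, and under the mild conditions of Theorem \ref{th:lower}, the phases are as follows.
\begin{enumerate}
\item In the {\bf strong SNR case} $\lambda/\sigma\ge Cp^{d/4}$, every sweep of HOOI has spectral error $O(\rho_k)$, which is optimal. The iterates converge linearly to the MLE.
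\item In the {\bf weak SNR case} $\lambda^2/\sigma^2\le C(p+\sqrt{pn})$, at least one subspace cannot be estimated consistently.
\item In the {\bf moderate SNR case}, which lies between the two, the MLE has the optimal spectral error $O(\rho_k)$.
\end{enumerate}
For example, if $d=3$ and all ranks equal $p^b$, the statistical threshold is $\lambda/\sigma\asymp p^{\max\{1/2,\,(1+2b)/4\}}$. It meets the threshold $p^{3/4}$ of HOOI when the rank is proportional to $p$.

The closest later work is that of Luo, Raskutti, Yuan and Zhang \cite{LRYZ}, who developed a perturbation theory for HOOI of any order and showed that one sweep suffices for reconstructing $\X$. Their theorem for \eqref{model} assumes $r\le(\min_kp_k)^{1/(d-1)}$ and $\lambda/\sigma\gtrsim\sqrt{pr}$. Kumar et al.\ \cite{Kum} allow arbitrary ranks for $d=3$, as well as sub-Gaussian noise and approximately low-rank signals. They bound the Frobenius error of a one-step estimator of $\X$ under $\lambda/\sigma\gtrsim p^{3/4}r^{1/4}$. Gradient and Gauss--Newton methods are analyzed in \cite{HWZ,LZ}, row-wise errors of HOOI in \cite{AZ}, and its local convergence in \cite{Xu}. Lebeau, Chatelain and Couillet \cite{LCC} showed that at fixed rank one iteration is asymptotically enough. The expression \eqref{rate} has the form of the matrix denoising rate of Cai and Zhang \cite{CZ}. Our upper bounds thus say that $U_k$ is estimated as well as if the other subspaces were known.

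The main tool is a decoupling principle. If an estimator depends stably on the noise, then it interacts with the noise essentially as an independent copy would. We prove this with the heat-flow transport of Otto and Villani \cite{OV} and Kim and Milman \cite{KM}. Conversely, such near independence implies that HOOI and the MLE are stable. The circle is broken by Gaussian isoperimetry and a continuity argument in the signal strength.

Section \ref{sec:method} fixes notation and defines the estimators. Section \ref{sec:limits} states the results, and Section \ref{sec:disc} discusses computation and what remains open. The proofs are in Section \ref{sec:proofs} and the appendix.

\section{Tensor SVD: Methodology}\label{sec:method}
\subsection{Notation and Tensor Algebra}
Constants $C,c>0$ depend only on $d$ and may change between occurrences. For matrices, $\|\cdot\|$, $\nF{\cdot}$ and $\|\cdot\|_q$ are the spectral, Frobenius and Schatten norms. Tensors are set in boldface and regarded as vectors of $\RR^{p_1}\otimes\cdots\otimes\RR^{p_d}$, with Euclidean norm $\nF{\cdot}$. The mode-$k$ matricization of $\X$ is $X_k$, and likewise for other tensors. The mode-$k$ product is $\times_k$.

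For matrices $A_k,B_k$ and a set $K$ of modes, $A_K\otimes B_{K^c}$ is the operator that acts by $A_k$ on the modes in $K$ and by $B_l$ on the others. Projections are orthogonal, and $P^\perp=I-P$. Let $\cP$ be the set of tuples $P=(P_1,\dots,P_d)$ of projections with ranks $r_1,\dots,r_d$, and put
\[
\Pi_P=\bigotimes_kP_k,\qquad P_{-k}=\bigotimes_{l\neq k}P_l .
\]
The parameter space is
\[
\cF=\{\X:\ \rank X_k=r_k,\ \sigma_{r_k}(X_k)\ge\lambda,\ k=1,\dots,d\}.
\]
The matrix $U_k$ is an orthonormal basis of the range of $X_k$. The diagonal matrix $\sin\Theta(\hat U_k,U_k)$ lists the sines of the principal angles. The normalized norm $r_k^{-1/q}\|\sin\Theta\|_q$ increases with $q$. We therefore prove upper bounds for $q=\infty$ and lower bounds for $q=1$.

\subsection{Maximum Likelihood and Orthogonal Iteration}
The MLE is any maximizer over $\cP$ of $F_\Y(P)=\nF{\Pi_P\Y}^2$. We write $\hat U_k^{\rm mle}$ for bases of its components and $\hat\X^{\rm mle}=\Pi_P\Y$.

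HOOI \cite{DDV} maximizes $F_\Y$ one mode at a time. Below, a leading eigenprojection in mode $k$ has rank $r_k$.
\begin{enumerate}[leftmargin=4em]
\item[Step 1] Let $P_k$ be the leading eigenprojection of $Y_kY_k^\top$, for each $k$.
\item[Step 2] For $k=1,\dots,d$ in turn, replace $P_k$ by the leading eigenprojection of $Y_kP_{-k}Y_k^\top$. This is one \emph{sweep}. Repeat it as desired.
\item[Step 3] After $t$ sweeps, output bases $\hat U_k^{(t)}$ of the $P_k$ and $\hat\X^{(t)}=\Pi_P\Y$.
\end{enumerate}
Ties may be broken in any measurable way.

\section{Statistical Limits: Upper and Lower Bounds}\label{sec:limits}
The two upper bounds hold for all dimensions, all ranks and every $\X\in\cF$. The constants $C_{gap}$ and $C$ depend only on $d$.

\begin{Theorem}[Upper Bound for HOOI]\label{th:hooi}
If $\lambda/\sigma\ge C_{gap}\,p^{d/4}$, then for every $k$,
\[
\EE\sup_{t\ge1}\|\sin\Theta(\hat U_k^{(t)},U_k)\|\le C\rho_k,\qquad
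\EE\sup_{t\ge1}\nF{\hat\X^{(t)}-\X}^2\le C\sigma^2(pr+r_1\cdots r_d).
\]
Moreover, with probability at least $1-Ce^{-p}$ the MLE is unique and
\[
\nF{\sin\Theta(\hat U_k^{(t)},\hat U_k^{\rm mle})}\le2^{-t}\sqrt r\qquad\text{for all $t\ge0$ and all $k$.}
\]
\end{Theorem}

\begin{Remark}
For $d=3$ and $r\le C\sqrt p$, these are the rates of \cite[Theorem 1]{ZX}. Theorem \ref{th:hooi} removes the restriction on the rank and the assumption $\nF\X\le C\sigma e^{cp}$ made there, and it replaces a logarithmic number of sweeps by one. Since the supremum is inside the expectation, any stopping rule may be used after the first sweep.
\end{Remark}

The MLE needs only that $\rho$ be smaller than a constant.

\begin{Theorem}[Upper Bound for the MLE]\label{th:mle}
If $\lambda^2/\sigma^2\ge C_{gap}^2(p+\sqrt{pn})$, then for every $k$,
\[
\EE\|\sin\Theta(\hat U_k^{\rm mle},U_k)\|\le C\rho_k,\qquad
\EE\nF{\hat\X^{\rm mle}-\X}^2\le C\sigma^2(pr+r_1\cdots r_d).
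\]
With probability at least $1-Ce^{-p}$, the MLE is unique and $\|\sin\Theta(\hat U_k^{\rm mle},U_k)\|\le C\rho_k$ for all $k$.
\end{Theorem}

Any Tucker rank satisfies $r_l\le r_{-l}$. The lower bound asks for a factor of two to spare, which is automatic for equal ranks $r\geq2$.

\begin{Theorem}[Lower Bound]\label{th:lower}
Suppose that $r_l\le p_l/2$ for all $l$. Suppose also that either all ranks equal one, or $r_l\ge2$ and $2r_l\le r_{-l}$ for all $l$. Then for all $\lambda>0$, $1\le q\le\infty$ and $k$,
\[
\inf_{\tilde U_k}\sup_{\X\in\cF}\EE\,r_k^{-1/q}\|\sin\Theta(\tilde U_k,U_k)\|_q\ge c\min\Big\{1,\ \frac{\sqrt{p_k}}{\lambda/\sigma}+\frac{\sqrt{p_kr_{-k}}}{\lambda^2/\sigma^2}\Big\}.
\]
\end{Theorem}

Together, Theorems \ref{th:mle} and \ref{th:lower} determine the minimax risk. If the $p_k$ are comparable and the ranks are as in Theorem \ref{th:lower}, then for \emph{every} $\lambda>0$ and $1\le q\le\infty$,
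\[
\inf_{\tilde U}\sup_{\X\in\cF}\EE\max_kr_k^{-1/q}\|\sin\Theta(\tilde U_k,U_k)\|_q\asymp\min\{\rho,1\},
\]
and the MLE attains this rate. The same holds for arbitrary dimensions if the ranks are comparable, as one sees by applying Theorem \ref{th:lower} to the longest mode.

\begin{Remark}
The second term of $\rho_k$ dominates when $r_{-k}>\lambda^2/\sigma^2$. For $d=3$ and equal ranks $r\gg p^{3/4}$, this happens even in part of the strong SNR case. The rate $\sigma\sqrt p/\lambda$ of \cite{ZX} therefore does not extend to all ranks.
\end{Remark}

\section{Discussions: Computational Limits and Extensions}\label{sec:disc}
We prove no new hardness result, but the one in \cite{ZX} applies throughout our range of equal ranks. Take a rank-one instance of dimension $p-r+1$. Add $r-1$ coordinates to each mode, put $\lambda$ on the new diagonal entries, and add fresh noise to all new entries. This gives an instance of rank $(r,\dots,r)$, and a spectrally consistent estimator for it solves the original instance. For $d=3$ and $r\le p/2$, the exponent $3/4$ in Theorem \ref{th:hooi} is thus optimal for polynomial-time methods, conditionally on the hypergraphic planted clique hypothesis of \cite{ZX}.

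Our proofs use Gaussian noise in an essential way, and we do not treat sub-Gaussian noise. The upper bounds are stated with the largest dimension. When the dimensions have different orders, we do not claim that the rates for the shorter modes, or the threshold for HOOI, are sharp.

\section{Proofs}\label{sec:proofs}
We take $\sigma=1$. The standard facts on Gaussian concentration, isoperimetry, nets and Dudley's integral that we use can be found in \cite{Ver}.

\subsection{Setup}
Put
\[
\mu=1+\sqrt n/\lambda,\qquad \bar\mu=1+p^{(d-1)/2}/\lambda,\qquad \bar\rho=\sqrt p\,\bar\mu/\lambda,
\]
so that $\rho=\sqrt p\,\mu/\lambda\le\bar\rho$. We fix a small $\eps=\eps(d)$ and then a large $C_{gap}$. This makes $\rho$ as small as we wish compared with $\eps$ in Theorem \ref{th:mle}, and likewise $\bar\rho$ in Theorem \ref{th:hooi}. In particular $\lambda^2\ge p$. Constants $C$ do not depend on $\eps$ until Step 4 of Section \ref{sec:main}.

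To avoid any dependence on the condition number, we use the weights
\[
P_k^*=U_kU_k^\top,\qquad W_k=(X_kX_k^\top+\lambda^2P_k^{*\perp})^{1/2}.
\]
They satisfy $W_k\succeq\lambda I$ and $\|W_k^{-1}X_k\|=1$. For $P,P'\in\cP$ define
\[
\Delta_k=P_k'-P_k,\qquad \delta=\delta(P,P')=\max_k\nF{W_k\Delta_k},\qquad \eta_k(P_k)=\|P_k^\perp X_k\|/\lambda,
\]
and $\eta(P)=\max_k\eta_k(P_k)$. Note that $\eta_k$ bounds the spectral $\sin\Theta$ error, that $\Delta_k^2$ commutes with $P_k$ and $P_k'$, and that
\[
\Pi_{P'}-\Pi_P=\sum_{K\ne\emptyset}\Delta_K\otimes P_{K^c}.
\]

For a value $\z$ of the noise, write $\Y=\X+\z$. For an operator $A$ on tensors and a matrix $Q$, set
\begin{align*}
\cE(A)&=\ip\Y{A\Y}-\ip\X{A\X}-\tr A,\\
\gamma_k(\z,Q)&=\big\|W_k^{-1}\big(Y_kQY_k^\top-X_kQX_k^\top-(\tr Q)I\big)W_k^{-1}\big\|.
\end{align*}
Let $\beta(\z,P)$ be the least $\beta$ such that, for all $P'\in\cP$, all nonempty $K$, all $k\neq l$ and all $b\in\RR^{p_l}$,
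\begin{align}
\gamma_k(\z,P_{-k})&\le\beta,\tag{R1}\\
\nF{(\Delta_K\otimes P_{K^c})\Y}&\le\beta\lambda\delta/\sqrt p,\tag{R2}\\
|\cE(\Delta_K\otimes P_{K^c})|&\le\beta\delta^2\quad\text{if }|K|\ge2,\tag{R3}\\
\sqrt{r_k}\,\nF{\Y\times_lb^\top\times_{j\ne k,l}P_j}&\le\beta\lambda\|W_lb\|_2.\tag{R4}
\end{align}
We will see that $\beta(\Z,P)\le C\rho$ with high probability for a fixed $P$. The task is to prove the same for the estimators.

The function $\beta$ is continuous in $(\z,P)$, and also in $a>0$ when $(\X,\lambda)$ is replaced by $(a\X,a\lambda)$. To see this, move $P$ and $P'$ by the same rotations. The ratios in (R2) and (R3) are then equicontinuous, because $\|\Delta_k\|\le\min\{1,\delta/\lambda\}$. The same bound shows that $\beta\to0$ as $a\to\infty$, uniformly over $P$ and bounded $\z$.

The next three lemmas are deterministic and are proved in the appendix. The first is a weighted form of the curvature lemma of Vu and Lei \cite{VL}.

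\begin{Lemma}[One Update]\label{lm:update}
Let $Q=I$, or let $Q=P_{-k}$ with $\eta_l(P_l)\le\eps$ for all $l\ne k$. Suppose that $\gamma=\gamma_k(\z,Q)\le\eps$. Then $H=Y_kQY_k^\top$ has a unique leading eigenprojection $P_k$, and
\[
\eta_k(P_k)\le8\gamma,\qquad \|W_k^{-1}Y_kQ\|\le2\big(1+\sqrt{\tr Q}/\lambda\big).
\]
For every projection $P_k'$ of rank $r_k$, we have $\ip H{P_k-P_k'}\ge\nF{W_k\Delta_k}^2/20$.
\end{Lemma}

\begin{Lemma}[Quadratic Growth]\label{lm:growth}
Suppose that $\beta(\z,P)\le\eps$, $\eta(P)\le\eps$, and each $P_k$ commutes with $Y_kP_{-k}Y_k^\top$. Then $F_\Y(P)-F_\Y(P')\ge\delta(P,P')^2/20$ for all $P'\in\cP$.
\end{Lemma}

\begin{Lemma}[Contraction]\label{lm:contract}
Fix $k$. Suppose that $\beta(\z,P)\le\eps$, $\eta(P)\le\eps$, and $P_k$ is the leading eigenprojection of $Y_kP_{-k}Y_k^\top$. Let $\Y'=\X+\z'$. Suppose that $\eta_l(P_l')\le\eps$ for $l\ne k$, and that $P_k'$ is a leading eigenprojection of $Y_k'P'_{-k}Y_k'^\top$. Then
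\[
\nF{W_k\Delta_k}\le\frac1{2d}\max_{l\ne k}\nF{W_l\Delta_l}+C\nF{(z_k'-z_k)P'_{-k}(Y_k+Y_k')^\top W_k^{-1}}.
\]
\end{Lemma}

We treat the two estimators together. For the MLE, a \emph{run} at $\z$ is a maximizer of $F_{\X+\z}$. For HOOI, it is the list of the $dp+1$ states visited in the first $p$ sweeps, one state per update, with any choice at ties. A limit of runs is a run. The values $\beta$ and $\eta$ of a run are the maxima over its states. For HOOI we also include $\max_k\gamma_k(\z,I)$ in $\beta$. Every component of every state is a leading eigenprojection, so Lemma \ref{lm:update} gives
\begin{equation}\label{improve}
\eta\le8\beta\qquad\text{for every run with }\beta\le\eps\text{ and }\eta\le\eps .
\end{equation}
Let $\Omega$ be the set of $\z$ that have a run with $\beta<\eps$ and $\eta<\eps$.

For $b\in\RR^{p_l}$, let $b\otimes_lg$ be the tensor with mode-$l$ matricization $bg^\top$, where $g$ is a standard Gaussian vector. The proof rests on two propositions. The first says that small $\beta$ implies stability.

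\begin{Proposition}[Stability]\label{pr:stable}
The set $\Omega$ is open, and the run is unique on it. Each state $P(\z)$ of the run satisfies, for all $k$, $l$ and $b$,
\begin{align}
\nF{P_k(\z)-P_k(\z')}&\le L\,p^{-1/2}\nF{\z-\z'}&&\text{for all }\z,\z'\in\Omega,\tag{S1}\\
\EE_g\nF{\partial_{b\otimes_lg}P_k(\z)}^2&\le L^2\|W_lb\|_2^2/\lambda^2&&\text{for almost all }\z\in\Omega,\tag{S2}
\end{align}
with $L=C\eps$. Here $\partial$ denotes the directional derivative.
\end{Proposition}

The second says that stability implies small $\beta$. Put $\kappa=2d+2$ and $R=\sqrt{2\kappa p}$. Call $(\z',P')$ \emph{close} to $(\z,P)$ if $\nF{\z'-\z}\le R$ and $\max_k\nF{P_k'-P_k}\le1$.

\begin{Proposition}[Decoupling]\label{pr:decouple}
Suppose that $\lambda^2\ge p$. Let $\Omega$ be any open set with $\PP(\Z\notin\Omega)\le e^{-\kappa p}$. Let $P(\cdot):\Omega\to\cP$ satisfy $\eta\le1/2$, and {\rm(S1)} and {\rm(S2)} with $L=1$. Then, with probability at least $1-C\sqrt p\,e^{-2p}$, we have $\Z\in\Omega$ and
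\[
\beta(\z,P)\le C\rho,\qquad\gamma_k(\z,P_{-k})\le C\rho_k,\qquad\gamma_k(\z,I)\le C\bar\rho
\]
for all $k$ and all $(\z,P)$ close to $(\Z,P(\Z))$.
\end{Proposition}

\subsection{Proof of Theorems \ref{th:hooi} and \ref{th:mle}}\label{sec:main}
We start with a crude bound. The initial state of HOOI satisfies $\nF{\Y-\Pi_P\Y}^2\le\sum_k\nF{P_k^\perp Y_k}^2\le d\nF\Z^2$. Updates do not increase the left side, and the MLE minimizes it. Hence the MLE and all states of HOOI satisfy
\begin{equation}\label{crude}
\lambda\eta(P)\le\nF{\Pi_P\Y-\X}\le C\nF\Z .
\end{equation}
This proves both theorems when $p$ is bounded, after enlarging $C$. We assume from now on that $p$ is large.

Let $\bar\beta$ of a run be the supremum of $\beta$ over all noise values and lists of states that are close to it, state by state. This is again a continuous function. Let $\cG$ be the closed set of $\z$ that have a run with $\bar\beta\le\eps/10$ and $\eta\le\eps$.

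\begin{enumerate}[leftmargin=*]
\item \emph{Every point within distance $R$ of $\cG$ lies in $\Omega$.} By \eqref{improve}, $\cG\subset\Omega$. Take a segment of length at most $R$ that starts at $\z\in\cG$. At any of its points in $\Omega$, (S1) shows that the run is close to the run at $\z$, because $C\eps\sqrt{2\kappa}\le1$. That run therefore has $\beta\le\eps/10$, and $\eta\le0.8\eps$ by \eqref{improve}. These bounds pass to limits. So $\Omega$ meets the segment in a nonempty set that is both open and closed, and it contains the whole segment.

\item \emph{Self-improvement.} Suppose that $\PP(\Z\in\cG)\ge1/2$. Step 1 and Gaussian isoperimetry give $\PP(\Z\notin\Omega)\le e^{-R^2/2}=e^{-\kappa p}$. By Proposition \ref{pr:stable}, we may apply Proposition \ref{pr:decouple} to each of the at most $dp+1$ states. Thus, with probability at least $1-e^{-p}$,
\begin{equation}\label{good}
\Z\in\Omega,\qquad\bar\beta<\eps/10,\qquad\gamma_k(\Z,P_{-k})\le C\rho_k\ \text{ for all $k$ and all states,}
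\end{equation}
and for HOOI also $\gamma_k(\Z,I)\le C\bar\rho$.

\item \emph{Continuity in the signal strength.} For $a\ge1$, let $\cG_a$ be the set $\cG$ for $(a\X,a\lambda)$, and let
\[
\mathcal I=\{a\ge1:\ \PP(\Z\in\cG_a)\ge1/2\}.
\]
Steps 1 and 2 apply to every such $a$. Each fixed $\z$ lies in $\cG_a$ for all large $a$, since $\bar\beta\to0$, and $\eta\to0$ by \eqref{crude}. So $\mathcal I$ is nonempty.

If $a_j\to a$, then $\limsup_j\cG_{a_j}\subset\cG_a$ by compactness and continuity. By Fatou's lemma, $\mathcal I$ is closed.

Now let $a\in\mathcal I$, and let $\z$ lie in the event \eqref{good} for $a$. Its run is unique, so all runs at $\z$ for the parameter $a'$ converge to that run as $a'\to a$. The inequalities $\bar\beta<\eps/10$ and $\eta<\eps$ are strict, so $\z\in\cG_{a'}$ for all $a'$ near $a$. Fatou's lemma gives $\liminf_{a'\to a}\PP(\Z\in\cG_{a'})\ge1-e^{-p}>1/2$. Hence $\mathcal I$ is open in $[1,\infty)$.

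It follows that $\mathcal I=[1,\infty)$. In particular, \eqref{good} holds for the original signal with probability at least $1-e^{-p}$.

\item \emph{The MLE.} On the event \eqref{good} the MLE $\hat P$ is unique, and Lemma \ref{lm:update} gives $\eta_k(\hat P_k)\le C\rho_k$. For any $P$ with $\eta_k(P_k)\le C\rho_k$ for all $k$,
\[
\nF{\Pi_P\Y-\X}^2\le\nF{\Pi_P\Z}^2+\sum_kr_k\lambda^2\eta_k(P_k)^2\le C(pr+r_1\cdots r_d).
\]
Here we used $p\le\lambda^2$, and we bounded $\nF{\Pi_P\Z}$ for all $P$ at once by \eqref{T3} below, which fails with probability at most $e^{-p}$. By \eqref{crude} and the Cauchy--Schwarz inequality, the exceptional event contributes at most $Cp^{d/2}e^{-p/2}/\lambda\le C\rho_k$ to the subspace risk. It contributes at most $Cp^de^{-p/2}\le C$ to the risk for $\X$. This proves Theorem \ref{th:mle}.

\item \emph{HOOI.} Work on the event that \eqref{good} holds for both estimators. Let $P^{(t)}$ be the state after $t$ sweeps. Lemma \ref{lm:update} gives $\eta(P^{(0)})\le C\bar\rho$, and $\eta_k(P_k^{(t)})\le C\rho_k$ for $1\le t\le p$. Since $P_k-P_k^*=P_k^{*\perp}P_k-P_k^*P_k^\perp$, we have $\|W_k(P_k-P_k^*)\|\le2\lambda\eta_k(P_k)$. Therefore
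\[
\delta(P^{(0)},\hat P)\le C\sqrt r\,\lambda\bar\rho\le\min\{\lambda\sqrt r,\ Cp^d\}.
\]
Apply Lemma \ref{lm:contract} with $\z'=\z=\Z$ and $P=\hat P$. As long as the states have $\eta\le\eps$, no update increases the distance $\delta$ to $\hat P$, and every sweep halves it. This is so during the first $p$ sweeps, after which $\delta\le1$. Any state with $\delta\le1$ has $\eta_k\le\eta_k(\hat P_k)+1/\lambda\le C\rho_k\le\eps$, so the argument continues indefinitely. We obtain $\delta(P^{(t)},\hat P)\le2^{-t}\lambda\sqrt r$ for all $t\geq 0$, and $\eta_k(P_k^{(t)})\le C\rho_k$ for all $t\ge1$. The bounds in expectation follow as in Step 4.\qed
\end{enumerate}

\subsection{Proof of Proposition \ref{pr:stable}}
Uniqueness follows from Lemma \ref{lm:growth} for the MLE and from Lemma \ref{lm:update} for HOOI. Runs at points tending to $\z\in\Omega$ therefore converge to the run at $\z$, and so $\Omega$ is open. If $\eta_k(P_k)\le1$, then $\|W_kP_k^\perp\|\le2\lambda$, whence
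\begin{equation}\label{conj}
\|W_kP_kW_k^{-1}\|=\|W_k^{-1}P_kW_k\|\le3 .
\end{equation}

\paragraph{The MLE.} Let $P,P'$ be the runs at $\z,\z'\in\Omega$. Add the inequality $F_{\Y'}(P')\ge F_{\Y'}(P)$ to Lemma \ref{lm:growth}, and then use (R2) at both points:
\begin{equation}\label{basic}
\delta^2/20\le\ip{\z'-\z}{(\Pi_{P'}-\Pi_P)(\Y+\Y')}\le C\eps\lambda p^{-1/2}\,\delta\,\nF{\z'-\z}.
\end{equation}
This gives (S1). At a point of differentiability, let $\dot P_k$ be the derivative in a direction $\dot\z$, and put $J_k=\dot z_kP_{-k}Y_k^\top$. The first inequality in \eqref{basic} yields $\max_k\nF{W_k\dot P_k}^2\le40\sum_k\ip{J_k}{\dot P_k}$. As $\dot P_k=\dot P_kP_k+P_k\dot P_k$, it follows that
\[
\max_k\nF{W_k\dot P_k}\le C\sum_k\big(\nF{J_kP_kW_k^{-1}}+\nF{P_kJ_kW_k^{-1}}\big).
\]
Take $\dot\z=b\otimes_lg$. For (S2) it suffices to show that each term has second moment at most $C\eps^2\|W_lb\|_2^2$. Lemma \ref{lm:update} gives $\|W_j^{-1}Y_jP_{-j}\|\le2\mu$ for all $j$.

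If $k=l$, then $J_k=bg^\top P_{-k}Y_k^\top$. By \eqref{conj}, both second moments are at most $Cp\mu^2\|b\|_2^2\le C\rho^2\|W_lb\|_2^2$.

If $k\ne l$, then $J_k=\Gamma B^\top$. Here $\Gamma$ is a standard Gaussian matrix with $p_k$ rows, and $B$ is the mode-$k$ matricization of $\Y\times_l(P_lb)^\top\times_{j\ne k,l}P_j$. By \eqref{conj} and (R4),
\begin{align*}
\EE_g\nF{J_kP_kW_k^{-1}}^2&\le p\nF{P_kB}^2/\lambda^2=p\|b^\top P_lY_lP_{-l}\|_2^2/\lambda^2\le C\rho^2\|W_lb\|_2^2,\\
\EE_g\nF{P_kJ_kW_k^{-1}}^2&\le r_k\nF B^2/\lambda^2\le9\eps^2\|W_lb\|_2^2 .
\end{align*}
Since $\rho\le\eps$, this proves (S2).

\paragraph{HOOI.} Lemma \ref{lm:update} with $Q=I$ gives $\|W_j^{-1}Y_j\|\le2\bar\mu$ on $\Omega$. Lemma \ref{lm:contract} applies to every update. By the last assertion of Lemma \ref{lm:update}, its conclusion also holds for the initialization, with $I$ in place of $P'_{-k}$ and without the first term. Induction on the updates gives $\delta\le C\bar\mu\nF{\z-\z'}$ for all states, with a constant that does not grow. This is (S1), because $\bar\rho\le\eps$.

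Passing to derivatives,
\[
\nF{W_k\dot P_k}\le\frac1{2d}\sum_{j\ne k}\nF{W_j\dot P_j}+C\nF{J_kW_k^{-1}}.
\]
For $\dot\z=b\otimes_lg$, the computations above give $\EE_g\nF{J_kW_k^{-1}}^2\le C\bar\rho^2\|W_lb\|_2^2$; when $k\ne l$, use $\nF B\le\|b^\top P_lY_l\|_2\le6\bar\mu\|W_lb\|_2$. Taking $L^2$ norms and inducting again proves (S2).\qed

\subsection{Proof of Proposition \ref{pr:decouple}}
We need two probabilistic lemmas, which are proved in the appendix. For symmetric matrices $S=(S_1,\dots,S_d)$ and an integer $m\geq1$, let $\mathcal A_m(S)$ be the set of operators $A=\bigotimes_lA_l$ in which each $A_l$ equals $I$, equals $S_l$, or has rank at most $m$.

\begin{Lemma}[Typical Noise]\label{lm:typical}
Fix $S$ and $\X$, and let $\G$ be a standard Gaussian tensor. With probability at least $1-e^{-\kappa p}$, for all $m\ge1$ and all $A\in\mathcal A_m(S)$,
\begin{align}
|\ip\G{A\X}|&\le C\sqrt{pm}\,\nF{A\X},\label{T1}\\
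|\ip\G{A\G}-\tr A|&\le C\sqrt{pm}\,(\nF{A\G}+\nF A),\label{T2}\\
\nF{A\G}&\le\nF A+C\sqrt{pm}\,\|A\|.\label{T3}
\end{align}
When these inequalities hold, we call $\G$ \emph{typical} for $S$.
\end{Lemma}

\begin{Lemma}[Coupling]\label{lm:couple}
Let $\Z$ and $\Xi$ be independent standard Gaussian vectors, and let $f$ be a bounded Lipschitz map. There is a standard Gaussian vector $\G$, independent of $f(\Z)+\Xi$, such that every convex $\psi\ge0$ satisfies
\[
\EE\psi(\Z-\G)\le\EE\psi\big(Df(\Z)^\top\Xi\big).
\]
\end{Lemma}

Put $\|\M\|_W=\max_k\|W_k^{-1}M_k\|$. We say that $S$ is \emph{decoupled from} $\z$ if $\rank S_l\le2r_l$ and $\|S_l\|\le C$ for all $l$, and
\[
\z=\G+\M\qquad\text{with $\G$ typical for $S$ and }\|\M\|_W\le C\sqrt p/\lambda .
\]

\begin{enumerate}[leftmargin=*]
\item \emph{A randomized version of $P(\Z)$ is decoupled from $\Z$.} On $\Omega$, let $\hat U_k=P_kU_k(U_k^\top P_kU_k)^{-1/2}$. This is an orthonormal basis for $P_k$. Since $\eta\le1/2$, it is a $C$-Lipschitz function of $P_k$ in the Frobenius norm. By (S1), the map
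\[
f=\sqrt p\,(\hat U_1,\hat U_1,\dots,\hat U_d,\hat U_d)
\]
is $C$-Lipschitz on $\Omega$. Extend it to the whole space by Kirszbraun's theorem, and compose with the projection onto a large ball to keep it bounded. Define
\[
(V_1,V_1',\dots,V_d,V_d')=p^{-1/2}(f(\Z)+\Xi),\qquad S_l=\tfrac12(V_lV_l'^\top+V_l'V_l^\top).
\]
Lemma \ref{lm:couple} provides $\G$ independent of $S$. Outside an event of probability $Ce^{-\kappa p}$, we have $\|S_l\|\le C$ for all $l$, and $\G$ is typical for $S$.

It remains to bound $\M=\Z-\G$. Let $\M^0=Df(\Z)^\top\Xi$, and condition on $\Z\in\Omega$. For a unit vector $u$, the quantity $\|u^\top W_l^{-1}M^0_l\|_2$ is a $(C/\lambda)$-Lipschitz function of $\Xi$. Its second moment equals $\EE_g\nF{\partial_{b\otimes_lg}f}^2$ with $b=W_l^{-1}u$, and this is at most $Cp/\lambda^2$ by (S2). Concentration and a net over $u$ give
\[
\PP\big(\lambda\|\M^0\|_W>C(\sqrt p+x)\mid\Z\big)\le e^{-x^2},\qquad x\geq0.
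\]
Off $\Omega$ we use $\lambda\|\M^0\|_W\le C\nF\Xi$, which has mean at most $Cp$. Hence, for a large $C_1$, the convex function $\psi=(\lambda\|\cdot\|_W-C_1\sqrt p)_+$ satisfies
\[
\EE\psi(\M)\le\EE\psi(\M^0)\le Cpe^{-\kappa p}.
\]
By Markov's inequality, $S$ is decoupled from $\Z$ with probability at least $1-C\sqrt p\,e^{-\kappa p}$.

\item \emph{Removing the randomization.} Apply Markov's inequality again. With probability at least $1-C\sqrt p\,e^{-2p}$, we have $\Z\in\Omega$, and the set $\mathcal B$ of values of $\Xi$ for which decoupling fails has Gaussian measure less than $16^{-d}e^{-2dp}$. Fix such a $\Z$, and let $(\z,P)$ be close to $(\Z,P(\Z))$.

Each $P_k$ has an orthonormal basis $\tilde U_k$ with $\nF{\tilde U_k-\hat U_k}\le1$. Replacing $\hat U$ by $\tilde U$ in $f(\Z)$ amounts to shifting $\Xi$ by a vector $y$ with $\nF y^2\le2dp$. By the Cauchy--Schwarz inequality,
\[
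\PP(\Xi+y\in\mathcal B)\le\PP(\Xi\in\mathcal B)^{1/2}e^{\nF y^2/2}<4^{-d}.
\]
A union bound now yields matrices $\xi_l,\xi_l'$ for which all $4^d$ sign choices in $V_l=\tilde U_l\pm\xi_l$, $V_l'=\tilde U_l\pm\xi_l'$ give a family $S$ decoupled from $\Z$. These families are also decoupled from $\z$, since $\z-\Z$ can be absorbed into $\M$. We have shown:
\begin{quote}
$(*)$ Each $P_l$ is the average of four matrices $S_l$, and all $4^d$ resulting families $S$ are decoupled from $\z$.
\end{quote}
We now deduce the bounds on $\beta(\z,P)$ and $\gamma_k(\z,P_{-k})$ from $(*)$. By multilinearity, it suffices to prove (R1)--(R4) with $P_l$ replaced by $S_l$, for one such family $S$ with decomposition $\z=\G+\M$. The matrices $\Delta_k=P_k'-P_k$ are left unchanged.

\item \emph{Linear bounds.} Let $K\neq\emptyset$. For $k\in K$, let $D_k$ be a symmetric contraction of rank at most $2r_k$ with $\nF{W_kD_k}\le w$. Put $A=D_K\otimes S_{K^c}$. Directly,
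\[
\nF{A\X}\le Cw,\qquad\nF{A\M}\le C\sqrt p\,w/\lambda,\qquad\nF A\le C\sqrt n\,w/\lambda .
\]
Write $D_k^2=\int_0^1B_k(t)\,dt$, where $B_k(t)$ is the spectral projection of $D_k^2$ on $(t,1]$. By \eqref{T3},
\begin{align*}
\nF{A\G}^2&=\int_{[0,1]^K}\Big\|\Big(\bigotimes_{k\in K}B_k(t_k)\otimes S_{K^c}\Big)\G\Big\|_{\rm F}^2dt\\
&\le C(n+p)\sum_{k\in K}\int_0^1\rank B_k(t)\,dt\le C(n+p)\frac{w^2}{\lambda^2}.
\end{align*}
Since $p\le\lambda^2$, we conclude that
\begin{equation}\label{linear}
\nF{A\z}+\nF{A\G}+\nF A\le C\mu w .
\end{equation}
By averaging in $(*)$, the bound on $A\z$ persists when some of the $S_l$ are replaced by $P_l$. The bound on $A\G=A\z-A\M$ then persists too, and so does the bound on $\nF A$. Taking $D_k=\Delta_k$ proves (R2) with $\beta=C\rho$.

For (R4), let $b$ be a unit vector, and let $A$ act by $I$ on mode $k$, by $bb^\top$ on mode $l$, and by $S_j$ elsewhere. Then $\nF{A\X}+\nF{A\M}\le C\|W_lb\|_2$, and \eqref{T3} with $m=1$ gives $\sqrt{r_k}\nF{A\G}\le C(\sqrt{pn}+p)$. Hence $\sqrt{r_k}\nF{A\Y}\le C\rho\lambda\|W_lb\|_2$.

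\item \emph{Quadratic bounds.} Let $A=A_K\otimes S_{K^c}$, where $A_k=B_kA_kB_k$ for projections $B_k$ with $\nF{W_kB_k}\le w$. The ranks of the $B_k$ are at most $w^2/\lambda^2$. Expand
\[
\cE(A)=\ip\z{A\X}+\ip\z{A^\top\X}+\big[\ip\G{A\G}-\tr A\big]+\ip\M{A\G}+\ip\z{A\M}.
\]
By \eqref{T1}, \eqref{T2} and $\nF{B_kM_k}\le C\sqrt p\,w/\lambda$,
\begin{equation}\label{piece}
\begin{split}
|\cE(A)|\le{}&\frac{C\sqrt p\,w}\lambda\big(\nF{A\X}+\nF{A^\top\X}+\nF{A\G}+\nF A\big)\\
&+\nF{(B_K\otimes S_{K^c})\z}\,\nF{(A_K\otimes I)\M}.
\end{split}
\end{equation}
First take $K=\{k\}$ and $A_k=B_k=bb^\top$, with $b$ a unit vector and $w=\|W_kb\|_2\ge\lambda$. Then $\nF A\le C\sqrt{r_{-k}}$, and \eqref{T3} and \eqref{piece} give $|\cE(A)|\le C\rho_kw^2$. This says that $\gamma_k(\z,P_{-k})\le C\rho_k$, and it includes (R1). Outside a further event of probability $e^{-\kappa p}$, the tensor $\Z$ is typical for $S=(I,\dots,I)$. The same computation with this $S$, $\G=\Z$ and $\M=\z-\Z$ gives $\gamma_k(\z,I)\le C\bar\rho$.

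It remains to prove (R3). Let $|K|\ge2$. For $i\ge0$, let $B_k^i$ be the spectral projection of $|\Delta_k|$ on $(2^{-i},1]$. Put $E_k^i=B_k^i-B_k^{i-1}$ and $w_i=\max_{k\in K}\nF{W_kB_k^i}$ for $i\ge1$. Summing over the eigenvectors of each $\Delta_k$ gives
\begin{equation}\label{scales}
\sum_{i\ge1}4^{-i}w_i^2\le C\delta^2 .
\end{equation}
Let $\bar P_j=(P_j+P_j')/2=P_j+\Delta_j/2$. This matrix commutes with $E_j^i$, and $\Delta_j=\Delta_j\bar P_j+\bar P_j\Delta_j$. Telescoping in $i$ and using $\cE(A^\top)=\cE(A)$, we get
\[
\cE(\Delta_K\otimes S_{K^c})=2\sum_{j\in K}\sum_{i\ge1}\cE(A^{ij}).
\]
Here $A^{ij}$ acts by $\Delta_jE_j^i\bar P_j$ on mode $j$, by $\Delta_kB_k^i$ on the modes $k<j$ of $K$, by $\Delta_kB_k^{i-1}$ on the modes $k>j$ of $K$, and by $S_l$ outside $K$.

For fixed $j$, the projections $E_j^i$ are mutually orthogonal, and $\|\Delta_jE_j^i\|\le2^{1-i}$. Every tensor $\T$ therefore satisfies
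\[
\sum_i4^i\nF{A^{ij}\T}^2\le4\nF{(\Delta_{K\setminus j}\otimes\bar P_j\otimes S_{K^c})\T}^2 .
\]
The same holds for $(A^{ij})^\top$ with $I$ in place of $\bar P_j$, and for $A^{ij}_K\otimes I$ with $I$ in place of $S_{K^c}$. The set $K\setminus j$ is nonempty, so Step 3 applies with $w=\delta$, after writing $\bar P_j=P_j+\Delta_j/2$. It gives
\begin{gather*}
\sum_i4^i\big(\nF{A^{ij}\X}^2+\nF{(A^{ij})^\top\X}^2+\nF{A^{ij}\G}^2+\nF{A^{ij}}^2\big)\le C\mu^2\delta^2,\\
\sum_i4^i\nF{(A_K^{ij}\otimes I)\M}^2\le Cp\,\delta^2/\lambda^2 .
\end{gather*}
Apply \eqref{piece} to $A^{ij}$ with $B_k=B_k^i$ and $w=w_i$, and note that $\nF{(B_K^i\otimes S_{K^c})\z}\le C\mu w_i$ by \eqref{linear}. The Cauchy--Schwarz inequality and \eqref{scales} now yield
\[
|\cE(\Delta_K\otimes S_{K^c})|\le C\frac{\sqrt p\,\mu}{\lambda}\delta^2=C\rho\delta^2,
\]
which is (R3).\qed
\end{enumerate}

\subsection{Proof of Theorem \ref{th:lower}}
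As in the matrix case \cite{CZ}, a Gaussian prior reduces the problem to a spiked covariance model. Take $k=1$, and put
\[
m=\lfloor r_1/2\rfloor,\qquad m'=r_1-m,\qquad n'=r_{-1}-m',\qquad p'=p_1-r_1 .
\]
Then $n'\ge\max\{3m,r_{-1}/2\}$ and $p'\ge\max\{m,p_1/2\}$. If all ranks equal one, take instead $m=n'=1$ and $m'=0$, and omit the fixed slices below.

A tuple of positive integers is a Tucker rank if and only if each entry is at most the product of the others \cite{CK}. Hence there is an $m'\times r_2\times\cdots\times r_d$ tensor whose matricizations all have full row rank. Scale it so that all their singular values are at least $\lambda$. Its $m'$ mode-one slices have an orthogonal complement of dimension $n'$. Append $m$ further slices, whose coordinates in that complement are the rows of $\sqrt\theta\,\Gamma$. Here $\Gamma$ is an $m\times n'$ standard Gaussian matrix and $\theta=C\lambda^2/n'$. With probability at least $3/4$ we have $\sigma_m(\Gamma)\ge c\sqrt{n'}$. For large $C$, the resulting core then has all its singular values at least $\lambda$.

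Let $D=p'm$, and let $B$ be a $p'\times m$ standard Gaussian matrix divided by $4\sqrt{p'}$. Then $\PP(\|B\|\le1)\ge1/2$, while every Frobenius ball of radius $c\sqrt m$ has probability at most $32^{-D}$ if $c$ is small. So the spectral unit ball contains at least $16^D$ matrices $B_i$ that are $c\sqrt m$-separated in Frobenius norm. Consequently
\[
\|B_i-B_j\|_1\ge\nF{B_i-B_j}^2/2\ge cm\qquad(i\ne j).
\]

Fix $U_2,\dots,U_d$ and the first $m'$ columns of $U_1$. Under hypothesis $i$, the other $m$ columns are an orthonormal basis of the graph of $hB_i$ in $\RR^m\oplus\RR^{p'}$, where
\[
h^2=\min\Big\{1,\ \frac{p'(1+\theta)}{3n'\theta^2}\Big\}\asymp\min\Big\{1,\ \frac{p_1}{\lambda^2}+\frac{p_1r_{-1}}{\lambda^4}\Big\}.
\]
The sines of the angles between two such graphs are the singular values of
\[
h(I+h^2B_iB_i^\top)^{-1/2}(B_j-B_i)(I+h^2B_j^\top B_j)^{-1/2}.
\]
For $i\neq j$ we thus have $\|\sin\Theta\|_1\ge chm$ and $\nF{\sin\Theta}^2\le4h^2m$.

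After integrating out $\Gamma$, the only part of the data that depends on $i$ consists of $n'$ independent $N(0,I+\theta Q_i)$ vectors, where $Q_i$ projects onto the $i$th graph. The Kullback--Leibler divergence between two hypotheses is
\[
\frac{n'\theta^2}{2(1+\theta)}\nF{\sin\Theta}^2\le\frac23D\le D\log2 .
\]
By Fano's inequality, every test for $i$ has average error probability at least $1/2$. The tensor $\X$ lies outside $\cF$ with probability at most $1/4$. Therefore every estimator has $\|\sin\Theta(\tilde U_1,U_1)\|_1\ge chm$ with probability at least $1/4$, for some $\X\in\cF$. Since $m\ge r_1/3$, the theorem follows.\qed

\appendix
\section{Proofs of the Technical Lemmas}
We first record some facts about projections. In mode $k$, we have
\[
\Delta_k=T_k+T_k^\top+N_k,\qquad T_k=P_k^\perp\Delta_kP_k,\qquad N_k=|\Delta_k|(P_k^\perp-P_k)|\Delta_k|,
\]
and $\tr\Delta_k=\tr N_k=0$. For any symmetric matrix $H$,
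\begin{equation}\label{Nbound}
|\ip H{N_k}|\le\|W_k^{-1}HW_k^{-1}\|\,\nF{W_k\Delta_k}^2 .
\end{equation}
Suppose that $\eta_k(P_k)\le1/2$. Then $P_kX_kX_k^\top P_k\succeq\frac34\lambda^2P_k$. Since $\nF{\Delta_k}^2=2\nF{\Delta_kP_k}^2$, this gives $\lambda^2\nF{\Delta_k}^2\le\frac83\nF{\Delta_kP_kX_k}^2$. Therefore
\begin{equation}\label{equiv}
\nF{W_k\Delta_k}^2\le\nF{\Delta_kP_kX_k}^2+\nF{\Delta_kP_k^\perp X_k}^2+\lambda^2\nF{\Delta_k}^2\le5\nF{\Delta_kP_kX_k}^2 .
\end{equation}
Finally, if $\eta_l(P_l)\le\eps$ for all $l\ne k$, then $P_{-k}^*P_{-k}P_{-k}^*\succeq(1-\eps^2)^{d-1}P^*_{-k}$. As $X_k=X_kP^*_{-k}$, it follows that
\begin{equation}\label{gram}
(1-\eps)X_kX_k^\top\preceq X_kP_{-k}X_k^\top\preceq X_kX_k^\top .
\end{equation}

\subsection{Proof of Lemma \ref{lm:update}}
Write $\tilde H=H-(\tr Q)I=W_k(S+E)W_k$, where $\|E\|=\gamma$ and, by \eqref{gram}, $\frac12P_k^*\preceq S\preceq P_k^*$. This gives the bound on $\|W_k^{-1}Y_kQ\|$. By the Courant--Fischer theorem, $\tilde H$ has $r_k$ eigenvalues that are at least $(\frac12-\gamma)\lambda^2$, and the others lie in $[-\gamma\lambda^2,\gamma\lambda^2]$. So $P_k$ is unique.

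A unit vector $v$ in the range of $P_k^\perp$ has $\|(S+E)W_kv\|_2=\|W_k^{-1}\tilde Hv\|_2\le\gamma\lambda$. Hence
\[
\tfrac12\|X_k^\top v\|_2\le\|SW_kv\|_2\le\gamma\lambda+\gamma(\|X_k^\top v\|_2+\lambda),
\]
which gives $\eta_k(P_k)\le8\gamma$. Since $H$ commutes with $P_k$, inequalities \eqref{Nbound} and \eqref{equiv} yield
\begin{align*}
\ip H{P_k-P_k'}=-\ip{\tilde H}{N_k}&\ge\tfrac12\nF{\Delta_kP_kX_k}^2-\nF{\Delta_kP_k^\perp X_k}^2-\gamma\nF{W_k\Delta_k}^2\\
&\ge\big(\tfrac1{10}-64\gamma^2-\gamma\big)\nF{W_k\Delta_k}^2 .
\end{align*}
For small $\eps$ the last factor is at least $1/20$.\qed

\subsection{Proof of Lemma \ref{lm:growth}}
Define
\[
\mathcal R=\sum_kN_k\otimes P_{-k}+\sum_{|K|\ge2}\Delta_K\otimes P_{K^c}.
\]
By the commutation assumption, $F_\Y(P')-F_\Y(P)=\ip\Y{\mathcal R\Y}$. By (R1), (R3) and \eqref{Nbound}, this is at most $\ip\X{\mathcal R\X}+C\eps\delta^2$.

Split $\X=\X^0+\X^\perp$ with $\X^0=\Pi_P\X$. Then $\X^\perp=\sum_k\X^k$, where
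\[
\X^k=(P_1\otimes\cdots\otimes P_{k-1}\otimes P_k^\perp\otimes I\otimes\cdots\otimes I)\X .
\]
The operator $\mathcal R$ differs from $\Pi_{P'}-\Pi_P$ by $\sum_k(T_k+T_k^\top)\otimes P_{-k}$, which is off-diagonal with respect to $\Pi_P$. Also, $N_k\otimes P_{-k}$ commutes with $\Pi_P$. Hence
\[
\ip\X{\mathcal R\X}=-\nF{\Pi_{P'}^\perp\X^0}^2+\nF{\Pi_{P'}\X^\perp}^2+2\sum_k\sum_{|K|\ge2}\ip{\X^k}{(\Delta_K\otimes P_{K^c})\X^0}.
\]
The mode-$k$ matricization of $\X^k$ is annihilated by $P_k$ and has spectral norm at most $\eps\lambda$. So $\nF{\Pi_{P'}\X^k}\le\nF{\X^k\times_k\Delta_k}\le\eps\delta$. A term of the double sum vanishes unless $k\in K$. In that case, choosing $l\in K\setminus k$ bounds it by $\nF{\X^k\times_k\Delta_k}\nF{\Delta_lP_lX_l}\le\eps\delta^2$. Finally, \eqref{gram} and \eqref{equiv} give
\[
\nF{\Pi_{P'}^\perp\X^0}^2\ge\max_k\nF{\Delta_kP_kX_kP_{-k}}^2\ge\delta^2/10 .
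\]
Altogether $F_\Y(P')-F_\Y(P)\le-(\frac1{10}-C\eps)\delta^2$.\qed

\subsection{Proof of Lemma \ref{lm:contract}}
Let $x=\nF{W_k\Delta_k}$ and $y=\max_{l\ne k}\nF{W_l\Delta_l}$. Let $J$ be the matrix inside the last norm in the statement, and put $H=X_k(P'_{-k}-P_{-k})X_k^\top$. By Lemma \ref{lm:update}, the optimality of $P_k'$, and (R3),
\[
x^2/20\le\ip{Y_k'P'_{-k}Y_k'^\top-Y_kP_{-k}Y_k^\top}{\Delta_k}\le x\nF J+\ip H{\Delta_k}+C\eps(x^2+y^2).
\]
By \eqref{gram} and \eqref{Nbound}, $|\ip H{N_k}|\le\eps x^2$. Moreover,
\[
|\ip H{T_k}|\le\|P_k^\perp P_k^*\|\,\nF{X_k(P'_{-k}-P_{-k})}\,\nF{\Delta_kP_kX_k}\le d\eps xy .
\]
Thus $x\le C\sqrt\eps\,y+C\nF J$, and the lemma follows for small $\eps$.\qed

\subsection{Proof of Lemma \ref{lm:typical}}
We use Dudley's packing argument \cite{Dud} with Warren's theorem \cite{War}. The latter states that $N\ge D$ real polynomials of degree at most $s$ in $D$ variables realize at most $(4esN/D)^D$ sign patterns in $\{-1,1\}^N$.

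Enlarge $\mathcal A_m(S)$ by allowing all factors $BB'^\top+a_0I+a_1S_l+a_2S_l^2$, where $B$ and $B'$ have $m$ columns. For a fixed tensor $\T$, the tensors $A\T$ are then the image of a polynomial map of degree at most $2d$ in $D=d(2pm+3)$ variables. Suppose that this image contains $L$ unit tensors that are $h$-separated. A random hyperplane separates a given pair with probability at least $h/\pi$. So some $N=\max\{D,\lceil2\pi h^{-1}\log L\rceil\}$ hyperplanes give the $L$ tensors distinct sign patterns. Warren's theorem yields $L\le(8edN/D)^D$, and hence $\log L\le CD\log(4/h)$.

By Dudley's integral, $\EE\sup_A|\ip\G{A\T}|/\nF{A\T}\le C\sqrt{pm}$. Gaussian concentration and a union bound over $m$ show that
\[
\omega(\G,\T)=\sup_{m\ge1}\ \sup_{A:\,A\T\neq0}\frac{|\ip\G{A\T}|}{\sqrt{pm}\,\nF{A\T}}\qquad\text{satisfies}\qquad\EE e^{p\omega^2/8}\le e^{Cp}.
\]
Taking $\T=\X$ proves \eqref{T1}. Next let $\G'$ be an independent copy of $\G$. Then
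\[
|\ip\G{A\G}-\tr A|=|\EE_{\G'}\ip{\G-\G'}{A(\G+\G')}|\le\sqrt{pm}\;\bar\omega\,(\nF{A\G}^2+\nF A^2)^{1/2},
\]
where $\bar\omega^2=\EE_{\G'}\,\omega(\G-\G',\G+\G')^2$. The tensors $\G\pm\G'$ are independent, so Jensen's inequality gives $\EE e^{p\bar\omega^2/16}\le e^{Cp}$. This proves \eqref{T2} for the enlarged class. For $A$ in the original class, $A^\top A$ lies in the enlarged one, and therefore
\[
\nF{A\G}^2-\nF A^2\le C\sqrt{pm}\,\|A\|\,(\nF{A\G}+\nF A).
\]
Dividing by the last factor gives \eqref{T3}.\qed

\subsection{Proof of Lemma \ref{lm:couple}}
Let $\nu$ be the standard Gaussian measure. Given $f(\Z)+\Xi=v$, the vector $\Z$ has density $u(\z)\propto\exp(-\nF{v-f(\z)}^2/2)$ with respect to $\nu$. This density is Lipschitz and is bounded above and away from zero. Its logarithmic gradient at $\Z$ equals $Df(\Z)^\top\Xi$ almost surely.

We transport $u\nu$ to $\nu$ along the heat flow, as in \cite{OV,KM}. Let $\mathsf T_t$ be the Ornstein--Uhlenbeck semigroup. The measures $(\mathsf T_tu)\nu$ solve the continuity equation with velocity
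\[
-\nabla\log\mathsf T_tu=-e^{-t}\,\frac{\mathsf T_t\nabla u}{\mathsf T_tu}.
\]
This field is $O(e^{-t})$ uniformly in space, and its Lipschitz constant is $O(e^{-2t}(1-e^{-2t})^{-1/2})$. Both bounds are integrable on $(0,\infty)$. Its flow $\Phi_t$ therefore exists, pushes $u\nu$ to $(\mathsf T_tu)\nu$, and converges to a map $\Phi_\infty$ that pushes $u\nu$ to $\nu$.

Put $\G=\Phi_\infty(\Z)$. The conditional law of $\G$ given $v$ is $\nu$, so $\G$ is standard Gaussian and independent of $f(\Z)+\Xi$. Moreover,
\[
\Z-\G=\int_0^\infty e^{-t}\,\frac{\mathsf T_t\nabla u}{\mathsf T_tu}\big(\Phi_t(\Z)\big)\,dt .
\]
Two applications of Jensen's inequality give
\[
\EE[\psi(\Z-\G)\mid v]\le\int_0^\infty e^{-t}\int\psi\Big(\frac{\mathsf T_t\nabla u}{\mathsf T_tu}\Big)\mathsf T_tu\,d\nu\,dt\le\int\psi\Big(\frac{\nabla u}u\Big)u\,d\nu .
\]
Averaging over $v$ completes the proof.\qed

\end{document}
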